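\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Sn}{\Sym{n}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cell}{\mathcal{X}^\nu}
\newcommand{\monics}{\mathcal{P}_n}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\syt}[1]{\mathsf{f}^{#1}}
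\newcommand{\s}{\mathsf{s}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Universal Pl\"ucker coordinates for the Wronski map\\
via Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Karp and Purbhoo found explicit commuting elements of the group
algebra $\CC[\Sn]$ whose eigenvalues are the Pl\"ucker coordinates of all
spaces of polynomials with a prescribed Wronskian. We give a short proof of
their full theorem from textbook facts. The generating function of these
elements factors as a product $\prod_i (x_i+P(y_i))$, where the $y_i$ are
Dunkl operators. This product commutes with every $x_i$ and $y_i$, which
gives commutativity. Its eigenvalues are determinants built from two
matrices satisfying a rank-one condition, which gives the Pl\"ucker
relations. Comparing two traces then shows that every solution occurs, with
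the correct multiplicity. No earlier result on Bethe algebras, Cherednik
algebras, or the KP hierarchy is assumed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A space of polynomials of given dimension is determined by its Wronskian up
to finitely many choices. Finding these choices is a nonlinear problem, but
Mukhin, Tarasov, and Varchenko \cite{MTV09a,MTV09b,MTV13} showed that it
amounts to diagonalizing a family of commuting matrices, and thereby proved
the Shapiro--Shapiro conjecture. Karp and Purbhoo \cite{KP} identified the
members of this family whose eigenvalues are the Pl\"ucker coordinates of the
solutions. From their formula they deduced the disconjugacy conjecture, the
divisor form of the secant conjecture, and several positivity conjectures.
Our purpose is to give a simpler proof of their theorem.

\subsection{The inverse Wronski problem}

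Let $\Gr(d,m)$ be the Grassmannian of $d$-dimensional spaces of polynomials
in $\CC[u]$ of degree less than $m$. Fix $n\ge1$ and a partition
$\nu\vdash n$ with at most $d$ parts, and take $m\ge d+\nu_1$. The
\defn{Schubert cell} $\cell\subseteq\Gr(d,m)$ consists of the spaces $V$
spanned by polynomials of degrees $\nu_i+d-i$, for $1\le i\le d$. The
Wronskian of a basis of $V$ has degree $n$, and we write $\Wr(V)$ for its
monic rescaling. This defines the \defn{Wronski map}
$\Wr:\cell\to\monics$ to the space of monic polynomials of degree $n$. The
problem is to describe its fibre over
\[
  g(u):=(u+z_1)\dotsm(u+z_n),\qquad z=(z_1,\dots,z_n)\in\CC^n.
\]
The \defn{multiplicity} $\mult(V)$ of a point $V\in\Wr^{-1}(g)$ is the
dimension over $\CC$ of the local ring at $V$ of the scheme-theoretic fibre.

\subsection{The Karp--Purbhoo theorem}

Let $M^\lambda$ be the Specht module of a partition $\lambda$, let
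$\chi^\lambda$ be its character, and let $\syt{\lambda/\mu}$ count the
standard Young tableaux of shape $\lambda/\mu$. For
$X\subseteq[n]=\{1,\dots,n\}$, let $\Sym{X}\subseteq\Sn$ be the subgroup
fixing every point outside $X$. Following \cite{KP}, put
\begin{equation}\label{eq:beta}
  \beta^\lambda(t):=\sum_{\substack{X\subseteq[n],\\ |X|=|\lambda|}}\,
  \sum_{\sigma\in\Sym{X}}\chi^\lambda(\sigma)\,\sigma
  \prod_{i\in[n]\setminus X}(z_i+t),
  \qquad \beta^\lambda:=\beta^\lambda(0).
\end{equation}
Thus $\beta^0(t)=g(t)$ for the empty partition $0$, and $\beta^\lambda(t)=0$
if $|\lambda|>n$. The \defn{Bethe algebra} $\calB_n(z)\subseteq\CC[\Sn]$ of
\cite{MTV13} is generated by the single-column elements $\beta^{1^k}(t)$,
for $k\ge0$ and $t\in\CC$. Its image in $\End(M^\nu)$ is denoted
$\calB_\nu(z)$. An \defn{eigenspace} of $\calB_\nu(z)$ is a maximal nonzero
subspace on which each element of the algebra acts as a scalar.

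\begin{theorem}[{Karp and Purbhoo \cite[Theorem 1.3]{KP}}]\label{thm:main}
The following hold for every $z\in\CC^n$.
\begin{enumerate}[(i)]
\item\label{comm}
$\beta^\lambda(s)\beta^\mu(t)=\beta^\mu(t)\beta^\lambda(s)$ for all
partitions $\lambda,\mu$ and all $s,t\in\CC$.
\item\label{transl} For all partitions $\mu$ and all $s,t\in\CC$,
\begin{equation}\label{eq:translation}
  \beta^\mu(s+t)=\sum_{\lambda\supseteq\mu}
  \frac{\syt{\lambda/\mu}}{|\lambda/\mu|!}\,t^{|\lambda/\mu|}\beta^\lambda(s).
\end{equation}
\item\label{pluck} For each $t\in\CC$, the elements $\beta^\lambda(t)$
satisfy all of the Pl\"ucker relations \eqref{eq:plucker}.
\item\label{gen} The algebra $\calB_n(z)$ contains every $\beta^\lambda(t)$,
and is generated by the $\beta^\lambda$ with $|\lambda|\le n$.
\item\label{eigen} On each eigenspace $E\subseteq M^\nu$ of $\calB_\nu(z)$,
the eigenvalues of the $\beta^\lambda$ are the Pl\"ucker coordinates of a
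point $V_E\in\cell$ with $\Wr(V_E)=g$. The map $E\mapsto V_E$ is a bijection
onto $\Wr^{-1}(g)$.
\item\label{multip} If $\widehat E\subseteq M^\nu$ is the generalized
eigenspace containing $E$, then $\mult(V_E)=\dim\widehat E$.
\end{enumerate}
\end{theorem}

\subsection{A product formula}\label{sec:productintro}

Let $x=(x_1,\dots,x_n)$ be indeterminates, write $x_A:=\prod_{i\in A}x_i$,
and consider the algebra $W:=\CC[x]\otimes\CC[\Sn]$. A permutation $\pi$ acts
on $W$ in two ways: by left multiplication, which we denote simply by $\pi$,
and by the \defn{diagonal action}
\[
  \hat\pi\big(F(x_1,\dots,x_n)\,\sigma\big)
  :=F(x_{\pi(1)},\dots,x_{\pi(n)})\,\pi\sigma .
\]
Let $\sigma_{ij}$ be the transposition of $i$ and $j$. The
\defn{Dunkl operators} on $W$ are the sums of divided differences
\begin{equation}\label{eq:dunkl}
  y_i:=\sum_{j\ne i}\frac{1}{x_i-x_j}\,(\hs_{ij}-\sigma_{ij}),\qquad i\in[n].
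\end{equation}
They preserve $W$, lower the degree in $x$, and annihilate $\CC[\Sn]$.

Given $p=(p_1,\dots,p_n)\in\CC^n$ and $\sigma\in\Sym{X}$, let $p_{\sigma,X}$
be the product of $p_{|c|}$ over the cycles $c$ of $\sigma$ on $X$, including
those of length one. Set
\begin{equation}\label{eq:tau}
  \tau(x;p):=\sum_{X\subseteq[n]}\,\sum_{\sigma\in\Sym{X}}
  p_{\sigma,X}\,x_{[n]\setminus X}\,\sigma\ \in W.
\end{equation}
This is the generating function used in \cite{KP}: if the $p_k$ are viewed as
power sums, then the $\beta^\lambda$ are the Schur coefficients of
$\tau(z;p)$. Our proof rests on the following factorization.

\begin{theorem}\label{thm:product}
Let $P(y):=p_1+p_2y+\dots+p_ny^{n-1}$. The operators $\xi_i:=x_i+P(y_i)$
commute pairwise. Their product
\[
  T(p):=\big(x_1+P(y_1)\big)\dotsm\big(x_n+P(y_n)\big)
\]
commutes with every $x_i$, $y_i$, and $\hat\pi$, and acts on $W$ as left
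multiplication by $\tau(x;p)$.
\end{theorem}

\begin{example}\label{ex:two}
Let $n=2$. Since $y_1(1)=0$ and $y_2(x_1)=\sigma_{12}$, we have
\[
  \xi_2\xi_1(1)=(x_1+p_1)(x_2+p_1)+p_2\sigma_{12}=\tau(x;p).
\]
Substituting $x=z$, $p_1^2=\s_2+\s_{11}$, and $p_2=\s_2-\s_{11}$, we read off
$\beta^0=z_1z_2$, $\beta^1=z_1+z_2$, $\beta^2=1+\sigma_{12}$, and
$\beta^{11}=1-\sigma_{12}$.
\end{example}

\subsection{Earlier work}

We know of two earlier routes to Theorem~\ref{thm:main}. In \cite{KP},
commutativity comes from a bijection of Purbhoo \cite{Pur}, together with the
fact that a generic Bethe algebra is maximal commutative. A subfamily of the
Pl\"ucker relations is proved by analyzing factorizations of permutations and
establishing new symmetric function identities, and the remaining relations
are reduced to these using a differential operator on an exterior algebra.
The second route, due to Karp, Mukhin, and Tarasov \cite{KMT}, also covers
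quasi-exponentials. It identifies the $\beta^\lambda$ with the higher Gaudin
Hamiltonians of Alexandrov, Leurent, Tsuboi, and Zabrodin \cite{ALTZ}. It
then invokes the commutation and functional relations of \cite{ALTZ}, and the
Mukhin--Tarasov--Varchenko description of the spectrum. The proof below needs
none of these inputs. In particular, it never expands a product
$\beta^\lambda\beta^\mu$, and it does not require knowing in advance that the
generic spectrum is simple.

Our tools come from the theory of the Calogero--Moser system. The operators
\eqref{eq:dunkl} are a version of those of Dunkl \cite{Dun} without the
derivative term, and they give a representation of the rational Cherednik
algebra at $t=0$ of Etingof and Ginzburg \cite{EG}. The substitution
$x_i\mapsto x_i+P(y_i)$ is the familiar Calogero--Moser flow (cf.\
\cite{Wil,BW,EG}), and our way of extracting two $n\times n$ matrices from a
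module is that of \cite[Theorem 11.16]{EG}. That such matrices produce
$\tau$-functions of the KP hierarchy is due to Shiota \cite{Shi} and Wilson
\cite{Wil}; see also Gekhtman and Kasman \cite{GK}.

The closest precedents for our approach are the following. Mukhin, Tarasov,
and Varchenko \cite{MTVc} identified a Bethe algebra with the centre of the
Cherednik algebra, and explained how centrality leads to commutativity. The
determinant in Lemma~\ref{lem:det} appears in \cite[Section 5]{ALTZ}, where
it is a consequence of the KP equations, and a single-column version appears
in \cite{MTVg}. We prove the determinant formula first and obtain the
equations from it. Gordon, Horozov, and Yakimov \cite{GHY} related Cherednik
algebras to the Shapiro--Shapiro conjecture, and Bellamy \cite{Bel}
identified the supports of their Verma modules with Schubert cells. What we
add is the observation that the explicit sum \eqref{eq:tau} is the product
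$T(p)$, and the resulting short path to all six parts of
Theorem~\ref{thm:main}. Whatever we use from the papers just mentioned is
proved here.

\subsection{Outline}

Section~\ref{sec:background} collects standard facts. In
Section~\ref{sec:commutativity} we prove Theorem~\ref{thm:product}, along
with parts \ref{comm} and \ref{transl} of Theorem~\ref{thm:main}.
Section~\ref{sec:plucker} proves part \ref{pluck}, and then parts
\ref{gen}--\ref{multip}. Section~\ref{sec:discussion} records two by-products
and a question.

\section{Background}\label{sec:background}

We refer to \cite[Chapter 9]{Ful} for Grassmannians, to
\cite[Chapter 7]{Sta} for symmetric functions, and to \cite{Sag} for
representations of $\Sn$. We write $\mu\lessdot\lambda$ if $\lambda$ is
obtained from $\mu$ by adding one box.

\subsection{Pl\"ucker coordinates}

A space $V\in\Gr(d,m)$ with basis $f_1,\dots,f_d$ is represented by the
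$d\times m$ matrix $\big(f_i^{(j-1)}(0)\big)$. For a $d$-tuple $I$, let
$\Delta_I$ be the determinant formed by the columns indexed by $I$, with sets
read in increasing order. The \defn{Pl\"ucker coordinates} of $V$ are
\[
  \Delta^\lambda:=\Delta_{(\lambda_d+1,\,\lambda_{d-1}+2,\,\dots,\,\lambda_1+d)},
\]
with $\Delta^\lambda:=0$ if $\lambda$ does not fit in a $d\times(m-d)$
rectangle. The Grassmannian is cut out of projective space by the
\defn{Pl\"ucker relations}
\begin{equation}\label{eq:plucker}
  \sum_{r=1}^{d+1}(-1)^r\,
  \Delta_{(i_1,\dots,i_{r-1},i_{r+1},\dots,i_{d+1})}\,
  \Delta_{(j_1,\dots,j_{d-1},i_r)}=0.
\end{equation}
As in \cite{KP}, a commuting family indexed by all partitions is said to
satisfy the Pl\"ucker relations if \eqref{eq:plucker} holds for all $d$, all
$m$, and all indices in $[m]$.

The cell $\cell$ is defined by $\Delta^\nu\ne0$ and $\Delta^\lambda=0$ for
$\lambda\not\subseteq\nu$. On $\cell$ we \defn{normalize} the coordinates so
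that $\Delta^\nu=n!/\syt{\nu}$. The normalized coordinates generate the
coordinate ring $\calO:=\CC[\cell]$.

\subsection{The Wronski map}

Let $D^\mu(u)$ be the minor $\Delta^\mu$ with the derivatives evaluated at
$u$ instead of $0$, so that $D^0$ is the Wronskian. Differentiating column by
column gives $(D^\mu)'=\sum_{\lambda\gtrdot\mu}D^\lambda$. By Taylor's
formula, for $V\in\cell$ in normalized coordinates,
\begin{equation}\label{eq:wronskian}
  \Wr(V)=\sum_\lambda\frac{\syt{\lambda}}{|\lambda|!}\,
  \Delta^\lambda u^{|\lambda|}.
\end{equation}

We identify $\CC[\monics]$ with $R:=\CC[x]^{\Sn}$ through the coefficients of
$\prod_i(u+x_i)$. The Wronski map makes $\calO$ an $R$-algebra. It is
classical that this map is finite of degree $\syt{\nu}$ (cf.\
\cite{EH,MTV09b}), and we include a proof for completeness.

\begin{proposition}\label{prop:degree}
The ring $\calO$ is a polynomial ring, and is a free $R$-module of rank
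$\syt{\nu}$.
\end{proposition}

\begin{proof}
Let $k_1<\dots<k_d$ be the numbers $\nu_i+d-i$. Each $V\in\cell$ has a unique
basis $f_i=u^{k_i}+\sum_j c_{ij}u^j$, summed over $0\le j<k_i$ with
$j\notin\{k_1,\dots,k_d\}$. Hence $\calO=\CC[c_{ij}]$. Give $c_{ij}$ degree
$k_i-j$. These degrees are the $n$ hook lengths of $\nu$, and the non-leading
coefficients of $\Wr(V)$ are homogeneous of degrees $1,\dots,n$.

Suppose these coefficients vanish at $V$. Choose a basis of $V$ with orders
of vanishing $o_1<\dots<o_d$ at $u=0$. Then $\Wr(V)=u^n$ vanishes to order
exactly $\sum o_i-\binom d2$, so $\sum o_i=\sum k_i$. By counting dimensions,
$V$ contains a nonzero polynomial of order at least $o_i$ and degree at most
$k_i$. Thus $o_i\le k_i$ for all $i$, so equality holds and $u^{k_i}\in V$.
This means that all $c_{ij}$ vanish. The coefficients therefore form a
homogeneous system of parameters in the polynomial ring $\calO$, so $\calO$
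is free over $R$. By comparing Hilbert series, its rank is $n!$ divided by
the product of the hook lengths, which is $\syt{\nu}$.
\end{proof}

\subsection{Symmetric functions and characters}

We regard the Schur functions $\s_\lambda$ as polynomials in the power sums
$p_1,p_2,\dots$. They are linearly independent, and involve only
$p_1,\dots,p_n$ when $|\lambda|\le n$. They satisfy
$\partial\s_\lambda/\partial p_1=\sum_{\mu\lessdot\lambda}\s_\mu$, whence
\begin{equation}\label{eq:schurshift}
  \s_\lambda(p_1+t,p_2,\dots)=\sum_{\mu\subseteq\lambda}
  \frac{\syt{\lambda/\mu}}{|\lambda/\mu|!}\,t^{|\lambda/\mu|}\s_\mu(p).
\end{equation}
The Frobenius formula
$p_{\sigma,X}=\sum_{\lambda\vdash|X|}\chi^\lambda(\sigma)\s_\lambda(p)$ gives
\begin{equation}\label{eq:tauschur}
  \tau(z_1+t,\dots,z_n+t;p)=\sum_\lambda\beta^\lambda(t)\,\s_\lambda(p).
\end{equation}

In any representation of $\Sym{X}$, the element
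$\frac{\syt{\lambda}}{|\lambda|!}\sum_{\sigma\in\Sym{X}}\chi^\lambda(\sigma)\sigma$
projects onto the $\lambda$-isotypic component. By the branching rule, it
follows that on $M^\nu$ we have
\begin{equation}\label{eq:support}
  \beta^\nu=n!/\syt{\nu}\qquad\text{and}\qquad
  \beta^\lambda=0\quad\text{for }\lambda\not\subseteq\nu.
\end{equation}
Also, $\chi^\lambda(\sigma)=\chi^\lambda(\sigma^{-1})$ is real. Hence for
real $z$, each $\beta^\lambda$ is self-adjoint in every unitary
representation of $\Sn$.

\subsection{Dunkl operators}

The next lemma and its proof are standard; see, for example, \cite{EM}.

\begin{lemma}\label{lem:relations}
We have $\hat\pi x_i=x_{\pi(i)}\hat\pi$ and $\hat\pi y_i=y_{\pi(i)}\hat\pi$
for all $\pi\in\Sn$. For $i\ne j$,
\[
  [y_i,x_j]=\hs_{ij},\qquad
  [y_i,x_i]=-\sum_{k\ne i}\hs_{ik},\qquad
  [y_i,y_j]=0.
\]
\end{lemma}

\begin{proof}
All but the last relation follow directly from the definitions, since
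$\sigma_{ij}$ commutes with the variables and
$[\hs_{ij},x_j]=(x_i-x_j)\hs_{ij}=-[\hs_{ij},x_i]$. For the last, consider
\[
  [[y_i,y_j],x_k]=[y_i,[y_j,x_k]]-[y_j,[y_i,x_k]].
\]
If $k\ne i,j$, both terms on the right vanish. If $k=i$, the right side is
$[y_i+y_j,\hs_{ij}]=0$, and the case $k=j$ is symmetric. So $[y_i,y_j]$ is
$\CC[x]$-linear. It annihilates $\CC[\Sn]$, and is therefore zero.
\end{proof}

\section{The product formula, translation, and commutativity}
\label{sec:commutativity}

\subsection{Proof of Theorem~\ref{thm:product}}

For $i\ne j$ and $r\ge0$, Lemma~\ref{lem:relations} gives
\[
  [y_i^r,x_j]=\sum_{a+b=r-1}y_i^a\,\hs_{ij}\,y_i^b
  =\sum_{a+b=r-1}y_i^ay_j^b\,\hs_{ij},
\]
which is symmetric in $i$ and $j$. Hence
$[\xi_i,\xi_j]=[P(y_i),x_j]-[P(y_j),x_i]=0$. Since
$\hat\pi\xi_i=\xi_{\pi(i)}\hat\pi$, the product $T=T(p)$ commutes with every
$\hat\pi$. Next, $[y_1,\xi_j]=[y_1,x_j]$ for all $j$, so
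\[
  [y_1,T]=\sum_{j=2}^n\big(\xi_1\dotsm\xi_{j-1}\,\hs_{1j}\,\xi_{j+1}\dotsm\xi_n
  -\hs_{1j}\,\xi_2\dotsm\xi_n\big).
\]
Each summand is zero, because moving $\hs_{1j}$ to the left turns $\xi_1$
into $\xi_j$. By symmetry $T$ commutes with every $y_i$, and therefore also
with $x_i=\xi_i-P(y_i)$.

Thus $T$ is $\CC[x]$-linear. Like the $x_i$ and $y_i$, it also commutes with
right multiplication by $\Sn$. So $T$ is left multiplication by $T(1)$, and
it remains to compute this element. We claim that for $0\le k\le n$,
\begin{equation}\label{eq:partial}
  \xi_k\dotsm\xi_1(1)=\sum_{X\subseteq[k]}\,\sum_{\sigma\in\Sym{X}}
  p_{\sigma,X}\,x_{[k]\setminus X}\,\sigma .
\end{equation}
This is clear for $k=0$, and we proceed by induction. If $k\notin A$ and
$\sigma\in\Sn$, then \eqref{eq:dunkl} gives
$y_k(x_A\sigma)=\sum_{j\in A}x_{A\setminus\{j\}}\,\sigma_{kj}\sigma$. The
product $\sigma_{kj_{r-1}}\dotsm\sigma_{kj_1}$ is the cycle
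$(k\;j_1\,\cdots\,j_{r-1})$, so iterating yields
\[
  y_k^{r-1}(x_A\sigma)=
  \sum_{\substack{j_1,\dots,j_{r-1}\in A\\ \text{distinct}}}
  x_{A\setminus\{j_1,\dots,j_{r-1}\}}\,(k\;j_1\,\cdots\,j_{r-1})\,\sigma .
\]
Now apply $\xi_k=x_k+\sum_r p_ry_k^{r-1}$ to the term of
$\xi_{k-1}\dotsm\xi_1(1)$ indexed by $(X,\sigma)$, taking
$A=[k-1]\setminus X$. The summand $x_k$ leaves $k$ outside $X$. The summand
$p_ry_k^{r-1}$ adjoins to $\sigma$, in all possible ways, an $r$-cycle which
passes through $k$ and lies in $[k]\setminus X$. Every term on the right side
of \eqref{eq:partial} arises exactly once. This proves the claim, and the
case $k=n$ is $T(1)=\tau(x;p)$. \qed

\subsection{Translation identity}

Collecting the terms of \eqref{eq:tau} with the same permutation gives
\begin{equation}\label{eq:fixed}
  \tau(x;p)=\sum_{\sigma\in\Sn}\sigma
  \prod_{\sigma(i)=i}(x_i+p_1)
  \prod_{\substack{\text{cycles $c$ of $\sigma$},\\ |c|\ge2}}p_{|c|}.
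\end{equation}
So adding $t$ to every $x_i$ has the same effect as adding $t$ to $p_1$. By
\eqref{eq:tauschur},
\[
  \sum_\mu\beta^\mu(s+t)\,\s_\mu(p)
  =\sum_\lambda\beta^\lambda(s)\,\s_\lambda(p_1+t,p_2,\dots).
\]
Expanding with \eqref{eq:schurshift} and comparing coefficients of $\s_\mu$
proves Theorem~\ref{thm:main}\ref{transl}. \qed

\subsection{Commutativity}

As $T(p)$ commutes with all $x_i$ and $y_i$, it commutes with $T(p')$ for
every $p'\in\CC^n$. Hence $\tau(x;p)$ and $\tau(x;p')$ commute. Setting $x=z$
and comparing coefficients of $\s_\lambda(p)\s_\mu(p')$, we find that
$\beta^\lambda\beta^\mu=\beta^\mu\beta^\lambda$. By \eqref{eq:translation},
every $\beta^\mu(t)$ is a linear combination of the $\beta^\lambda$. This
proves Theorem~\ref{thm:main}\ref{comm}. \qed

\section{Pl\"ucker relations}\label{sec:plucker}

Part \ref{pluck} of Theorem~\ref{thm:main} follows from two lemmas. Let
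$e\in\CC^n$ be the column vector of ones, and let $1$ also denote the
identity matrix.

\begin{lemma}\label{lem:det}
Let $z_1,\dots,z_n$ be distinct, and put $Z:=\mathrm{diag}(z_1,\dots,z_n)$.
Suppose that $v\in\CC[\Sn]$ is nonzero and
$\beta^\lambda v=\beta^\lambda_v\,v$ for all $\lambda$, where
$\beta^\lambda_v\in\CC$. Then there is a nilpotent $n\times n$ matrix $L$
such that $[L,Z]=1-ee^T$ and
\[
  \sum_\lambda\beta^\lambda_v\,\s_\lambda(p)=\det\big(Z+P(L)\big)
  \qquad\text{for all }p\in\CC^n.
\]
\end{lemma}

\begin{lemma}[{cf.\ \cite{Shi,Wil,GK}}]\label{lem:rankone}
Let $Z$ and $L$ be $n\times n$ matrices with $Z$ invertible, $L$ nilpotent,
and $[L,Z]=1-ee^T$. Then the coefficients $\Delta^\lambda$ in the expansion
$\det(Z+P(L))=\sum_\lambda\Delta^\lambda\s_\lambda(p)$ satisfy the Pl\"ucker
relations.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{pluck}]
Suppose first that $z_1,\dots,z_n$ are real, distinct, and nonzero. The
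$\beta^\lambda$ are then commuting self-adjoint operators on the regular
representation, which therefore has a basis of common eigenvectors. By the
two lemmas, each relation \eqref{eq:plucker} holds on each of these vectors,
and so it holds in $\CC[\Sn]$. The relation is polynomial in $z$, so it holds
for all $z\in\CC^n$. Finally, replace each $z_i$ by $z_i+t$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:det}: eigenvalues as determinants}

Consider the \defn{Gaudin elements}
$\zeta_i:=\sum_{j\ne i}\sigma_{ij}/(z_i-z_j)$. From \eqref{eq:beta},
\begin{equation}\label{eq:gaudin}
  \beta^{11}(-z_i)-\beta^{2}(-z_i)=2\zeta_i\prod_{j\ne i}(z_j-z_i).
\end{equation}
So by \eqref{eq:translation}, we have $\zeta_iv=h_iv$ for some $h_i\in\CC$.

Let $\overline W$ be the space of $\CC[\Sn]$-valued functions on the
$\Sn$-orbit of $z$, a set of $n!$ points. Restriction $W\to\overline W$ is
surjective. The operators $x_i$ and $\hat\pi$ descend to $\overline W$, and
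so does $y_i$, since the denominators in \eqref{eq:dunkl} do not vanish on
the orbit. Moreover, $y_i$ is nilpotent on $\overline W$, because it lowers
degrees in $W$ and $\overline W$ is finite-dimensional.

Let $\delta\in\overline W$ take the value $v$ at $z$ and $0$ elsewhere. Since
$(x_i-x_j)^{-1}\hs_{ij}=\hs_{ij}(x_j-x_i)^{-1}$,
\[
  x_i\delta=z_i\delta\qquad\text{and}\qquad
  y_i\delta=-h_i\delta+\sum_{j\ne i}\frac{\hs_{ij}\delta}{z_j-z_i}.
\]
The functions $\hat\pi\delta$ are supported at distinct points, so the
vectors
\[
  w_i:=\sum_{\pi\in\Sn,\ \pi(i)=1}\hat\pi\delta,\qquad i\in[n],
\]
form a basis of an $n$-dimensional subspace $U\subseteq\overline W$. When
$\pi(i)=1$, we have $x_1\hat\pi=\hat\pi x_i$, $y_1\hat\pi=\hat\pi y_i$, and
$\pi\sigma_{ij}(j)=1$. Therefore
\[
  x_1w_i=z_iw_i\qquad\text{and}\qquad
  y_1w_i=-h_iw_i+\sum_{j\ne i}\frac{w_j}{z_j-z_i}.
\]
Thus $x_1$ acts on $U$ by $Z$, and $y_1$ acts by the nilpotent matrix $L$
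with entries
\begin{equation}\label{eq:lax}
  L_{ii}=-h_i,\qquad L_{ij}=\frac1{z_i-z_j}\quad(i\ne j).
\end{equation}
As $[L,Z]_{ij}=L_{ij}(z_j-z_i)$, we have $[L,Z]=1-ee^T$.

Put $\tau_v(p):=\sum_\lambda\beta^\lambda_v\s_\lambda(p)$. By
Theorem~\ref{thm:product}, $T(p)\delta=\tau_v(p)\delta$ and $T(p)$ commutes
with every $\hat\pi$. So $T(p)$ acts on $U$ as the scalar $\tau_v(p)$.
Replacing $p_1$ by $p_1-u$ for $u\in\CC$, we see that
\[
  (\xi_n-u)\dotsm(\xi_1-u)\quad\text{acts on $U$ as the scalar}\quad
  \tau_v(p_1-u,p_2,\dots,p_n).
\]
This scalar must vanish whenever $u$ is an eigenvalue of $\xi_1|_U=Z+P(L)$.
By \eqref{eq:fixed}, it is a polynomial in $u$ with leading term $(-u)^n$.
For $p$ near $0$, the matrix $Z+P(L)$ has $n$ distinct eigenvalues, and so
\[
  \tau_v(p_1-u,p_2,\dots,p_n)=\det\big(Z+P(L)-u\big).
\]
Both sides are polynomial in $p$, so this holds for all $p$. Setting $u=0$
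completes the proof. \qed

\begin{example}
Let $n=2$ and $v=1+\sigma_{12}$. Then $h_1=-h_2=1/(z_1-z_2)$, so
\[
  L=\frac1{z_1-z_2}\begin{pmatrix}-1&1\\-1&1\end{pmatrix}
  \qquad\text{and}\qquad
  \det(Z+p_1+p_2L)=(z_1+p_1)(z_2+p_1)+p_2 .
\]
This is the expression in Example~\ref{ex:two}, with $\sigma_{12}$ acting as
$1$.
\end{example}

\subsection{Proof of Lemma~\ref{lem:rankone}: the rank-one condition}

Fix $d\ge1$. We exhibit a matrix with $d$ rows whose maximal minors are the
$\Delta^\lambda$, up to a common factor. Let $a_1,\dots,a_d\in\CC$ be
distinct and nonzero, put $b_j:=1/a_j$, and specialize
$p_k=a_1^k+\dots+a_d^k$. Since $L^n=0$,
\[
  P(L)=G_1+\dots+G_d,\qquad\text{where}\quad
  G_j:=(b_j-L)^{-1}=\sum_{r=1}^na_j^rL^{r-1}.
\]
Let $q(y):=\prod_j(y-b_j)$, and write $1/q(y)=\sum_jc_j/(b_j-y)$. Then
$\ell_j(y):=c_jq(y)/(b_j-y)$ are the Lagrange interpolation polynomials for
the nodes $b_1,\dots,b_d$. The matrix $Q:=q(L)$ is invertible. Evaluating the
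partial fraction expansion and its derivative at $L$ gives
\[
  \sum_jc_jG_j=Q^{-1}\qquad\text{and}\qquad\sum_jc_jG_j^2=Q^{-1}P(L).
\]
Since $[G_j,Z]=G_j[L,Z]G_j$, the hypothesis implies
$G_jee^TG_j=G_j^2-[G_j,Z]$. Multiply this on the left by $c_jQ$ and sum over
$j$. The result is
\[
  \sum_j\ell_j(L)\,ee^TG_j=P(L)-Q[Q^{-1},Z]=Q\big(Z+P(L)\big)Q^{-1}-Z.
\]
So $Z+P(L)$ is conjugate to $Z+AB$, where $A$ is the $n\times d$ matrix with
columns $\ell_i(L)e$, and $B$ is the $d\times n$ matrix with rows $e^TG_j$.
Consequently,
\[
  \det\big(Z+P(L)\big)=\det Z\cdot\det\big(1+BZ^{-1}A\big).
\]
Multiply the $d\times d$ matrix $1+BZ^{-1}A$ on the right by
$(b_i^{k-1})_{i,k}$. Since $\sum_i\ell_i(y)b_i^{k-1}=y^{k-1}$ for
$1\le k\le d$, the $(j,k)$-entry of the product is
$b_j^{k-1}+e^TG_jZ^{-1}L^{k-1}e$. Scaling row $j$ by $a_j^{d-1}$, we obtain
\begin{equation}\label{eq:slater}
  \det\big(a_j^{d-k}\big)_{j,k}\cdot\det\big(Z+P(L)\big)
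  =\det Z\cdot\det\big(\varphi_k(a_j)\big)_{j,k},
\end{equation}
where the polynomials
\[
  \varphi_k(a):=a^{d-k}+\sum_{r=1}^n
  \big(e^TL^{r-1}Z^{-1}L^{k-1}e\big)\,a^{d-1+r}
\]
do not depend on $a_1,\dots,a_d$.

Equation \eqref{eq:slater} is an identity of polynomials in $a_1,\dots,a_d$.
By the bialternant formula for Schur polynomials, its left side is
$\sum_\lambda\Delta^\lambda\det\big(a_j^{\lambda_k+d-k}\big)$, summed over
partitions with at most $d$ parts. Taking the coefficient of
$\prod_ja_j^{\lambda_j+d-j}$ gives
\[
  \Delta^\lambda=\det Z\cdot
  \det\big([a^{\lambda_j+d-j}]\,\varphi_k(a)\big)_{j,k}.
\]
Up to the factor $\det Z$, these are the maximal minors of the matrix whose
rows are the coefficient sequences of $\varphi_d,\dots,\varphi_1$. They
therefore satisfy \eqref{eq:plucker}. \qed

\subsection{The remaining parts of Theorem~\ref{thm:main}}

\subsubsection{Generators of the Bethe algebra}

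We prove part \ref{gen}. Write $\calB=\calB_n(z)$. By \eqref{eq:translation},
the generators $\beta^{1^k}(t)$ of $\calB$ lie in the span of the
$\beta^\lambda$. It remains to show that every polynomial $\beta^\lambda(t)$
lies in $\calB[t]$, or equivalently, takes values in $\calB$ for infinitely
many $t$. We use induction on $k=|\lambda|$. For $k\le1$ this holds by
definition, so let $k\ge2$.

Suppose first that $\lambda$ is not a hook, that is, $\lambda_2\ge2$. Let $d$
be its number of parts. Then $I:=\{\lambda_d+1,\dots,\lambda_1+d\}$ has at
least two elements outside $[d]$. Choose $i\in[d]\setminus I$. The Pl\"ucker
relation for the sets $I\cup\{i\}$ and $[d]\setminus\{i\}$ reads
\[
  \Delta_I\,\Delta_{[d]}=\sum_{j\in I\setminus[d]}\pm\,
  \Delta_{(I\setminus\{j\})\cup\{i\}}\,\Delta_{([d]\setminus\{i\})\cup\{j\}}.
\]
No index set on the right equals $[d]$, so each term involves two nonempty
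partitions whose sizes add up to $k$. By part \ref{pluck} and induction,
$g(t)\beta^\lambda(t)\in\calB$ for all $t$. Hence
$\beta^\lambda(t)\in\calB[t]$.

For hooks, we use
$\frac{d}{dt}\beta^\mu(t)=\sum_{\lambda\gtrdot\mu}\beta^\lambda(t)$, which
follows from \eqref{eq:translation}. Take $\mu=(a,1^{k-1-a})$ with
$1\le a<k$. The left side lies in $\calB[t]$ by induction, and any non-hook
term on the right has just been dealt with. Therefore
\[
  \beta^{(a,1^{k-a})}(t)+\beta^{(a+1,1^{k-a-1})}(t)\in\calB[t].
\]
Starting from $\beta^{1^k}(t)$ and taking $a=1,\dots,k-1$ in turn, we reach
every hook of size $k$. \qed

\subsubsection{Eigenspaces and multiplicities}\label{sec:trace}

We prove parts \ref{eigen} and \ref{multip}. By part \ref{gen}, the
eigenspaces $E$ of $\calB_\nu(z)$ are the common eigenspaces of the
$\beta^\lambda$ on $M^\nu$. By part \ref{pluck} and \eqref{eq:support}, the
eigenvalues on $E$ are the normalized Pl\"ucker coordinates of a point
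$V_E\in\cell$. Distinct eigenspaces have distinct eigenvalues, and so give
distinct points. The translation identity with $\mu=0$ and $s=0$ says that
\begin{equation}\label{eq:g}
  \sum_\lambda\frac{\syt{\lambda}}{|\lambda|!}\,\beta^\lambda u^{|\lambda|}=g(u),
\end{equation}
so $\Wr(V_E)=g$ by \eqref{eq:wronskian}.

We now let $z$ vary. Sending $\Delta^\lambda$ to $\beta^\lambda$, with $z$
replaced by $x$, defines an algebra homomorphism
\[
  \Phi:\calO\to\CC[x]\otimes\End(M^\nu).
\]
Indeed, suppose a polynomial in the normalized $\Delta^\lambda$ vanishes on
$\cell$. For real $z$, the space $M^\nu$ is the sum of its eigenspaces, so
the same polynomial in the $\beta^\lambda$ is zero on $M^\nu$. It is then
zero for all $z$. By \eqref{eq:wronskian} and \eqref{eq:g}, the map $\Phi$ is
$R$-linear. By \eqref{eq:beta}, its image commutes with the diagonal action
of $\Sn$ on $\CC[x]\otimes M^\nu$.

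Let $K:=\CC(x)^{\Sn}$ be the fraction field of $R$, and consider the
invariants of the diagonal action,
\[
  N:=\big(\CC(x)\otimes M^\nu\big)^{\Sn}.
\]
By Galois descent for $\CC(x)/K$, a $K$-basis of $N$ is a $\CC(x)$-basis of
$\CC(x)\otimes M^\nu$. In particular, $\dim_KN=\dim M^\nu=\syt{\nu}$. Through
$\Phi$, the space $N$ is a module over $K\otimes_R\calO$. By
Proposition~\ref{prop:degree}, this ring is a domain of dimension $\syt{\nu}$
over $K$, and hence a field. So $N$ is a one-dimensional vector space over
it. It follows that for every $\phi\in\calO$, the trace of $\Phi(\phi)$
equals the trace of multiplication by $\phi$ on the free $R$-module $\calO$.

Both traces are polynomials in $x$, so we may evaluate them at any
$z\in\CC^n$. The first becomes a trace on $M^\nu=\bigoplus_E\widehat E$. The
second becomes a trace on the coordinate ring of the fibre $\Wr^{-1}(g)$,
which is the product of its local rings. Thus
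\[
  \sum_E\dim\widehat E\cdot\phi(V_E)
  =\sum_{V\in\Wr^{-1}(g)}\mult(V)\cdot\phi(V).
\]
Given $V\in\Wr^{-1}(g)$, choose $\phi$ equal to $1$ at $V$ and to $0$ at the
other points of this finite set. The right side is $\mult(V)>0$. Hence
$V=V_E$ for some $E$, and $\dim\widehat E=\mult(V)$. This completes the proof
of Theorem~\ref{thm:main}. \qed

\section{Discussion and an open problem}\label{sec:discussion}

\subsection{The scheme structure}

The argument of Section~\ref{sec:trace} identifies $N$ with the function
field of $\cell$. This is the generic form of a module isomorphism found by
Mukhin, Tarasov, and Varchenko \cite{MTV09b}. A little commutative algebra
recovers that isomorphism, and with it the following refinement of part
\ref{eigen}.

\begin{corollary}[{\cite[Theorem 4.3]{MTV13}; cf.\ \cite[Section 5.1]{KP}}]
If $z_1,\dots,z_n$ are distinct, then $\Delta^\lambda\mapsto\beta^\lambda$
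identifies the coordinate ring of the scheme $\Wr^{-1}(g)$ with
$\calB_\nu(z)$, and $M^\nu$ is its regular representation.
\end{corollary}

\begin{proof}
The graded $\calO$-module $N_0:=(\CC[x]\otimes M^\nu)^{\Sn}$ is finite and
free over $R$, being a graded direct summand of such a module. So $N_0$ is a
maximal Cohen--Macaulay module over the polynomial ring $\calO$, and is
therefore free. Its rank is one, since $K\otimes_RN_0=N$. Let
$\mathfrak m\subset R$ be the maximal ideal of $g$. Evaluation at $z$ is an
$\calO$-linear map $N_0/\mathfrak mN_0\to M^\nu$. It is surjective, because
we can symmetrize a polynomial which takes a prescribed value at $z$ and
vanishes on the rest of the orbit. Both sides have dimension $\syt{\nu}$, so
$M^\nu\simeq\calO/\mathfrak m\calO$.
\end{proof}

\subsection{Gaudin elements}

For distinct $z_1,\dots,z_n$, let $\mathcal L$ be the matrix \eqref{eq:lax}
with each $h_i$ replaced by $\zeta_i$. By \eqref{eq:gaudin}, its entries lie
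in the commutative algebra $\calB_n(z)$. We have
\[
  \sum_\lambda\beta^\lambda\,\s_\lambda(p)=\det\big(Z+P(\mathcal L)\big).
\]
For real $z$ this follows by applying the proof of Lemma~\ref{lem:det} to an
eigenbasis, and in general it follows because both sides are rational in $z$.
In particular, the Gaudin elements generate $\calB_n(z)$, as was shown in
\cite{MTVg,MTV13}.

\subsection{Quasi-exponentials}

The Dunkl operators above annihilate the constants, which is why $L$ is
nilpotent. Modules on which they have nonzero eigenvalues are related to
spaces of quasi-exponentials \cite{MTVc,Bel}. We have not treated this
setting, which lies outside Theorem~\ref{thm:main}.

\begin{problem}
Derive the universal Pl\"ucker coordinates for quasi-exponentials of
\cite{KMT}, and their positivity, from the action of $\prod_i(x_i+P(y_i))$ on
these modules.
\end{problem}

\end{document}
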